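\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb F}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\BB}{\mathbb B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\D}{\mathrm D}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\OO}{\mathrm O}
\newcommand{\U}{\mathrm U}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}

\title{A Rademacher theorem for free maps with involution}
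\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Unlike their involution-free relatives, free maps with involution can be continuous without being differentiable. We locate the threshold at which automatic regularity returns. If the Lipschitz constant of such a map on $n\times n$ matrices grows more slowly than $\log n$, then the map is differentiable at \emph{every} point, including the boundary points of a matrix convex domain. The rate is optimal, and the statement is false for commuting variables. Maps with bounded Lipschitz constants are differentiable uniformly in $n$, and they are exactly the maps that extend to everywhere differentiable maps of Hilbert space operators. As applications we show that bi-Lipschitz equivalent matrix convex cones are linearly equivalent, and we prove a global inversion theorem valid in all unital $C^*$-algebras. We also answer a question of Klep and \v Spenko on the free inverse function theorem.
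\end{abstract}

\maketitle

\section{Introduction}

Free analysis studies maps on tuples of matrices of all sizes that respect direct sums and changes of basis \cite{Tay,KV}. If every change of basis is allowed, regularity is automatic: a locally bounded free map is analytic \cite{KV}. Klep and \v Spenko \cite{KS} developed the theory of \emph{free maps with involution}, which respect only orthogonal or unitary changes of basis. Their examples show that such a map can be continuous and not differentiable, or smooth and not analytic. Accordingly, their expansion and inversion theorems assume regularity. Later work on smooth noncommutative functions \cite{JLS,Nik} builds differentiability into the function spaces. The automatic regularity theorems known to us for several noncommuting self-adjoint variables need a positivity hypothesis, such as monotonicity or convexity \cite{PT}.

In this paper we obtain automatic regularity from a purely metric hypothesis. In \cite{KS} polynomials are recognized by the growth of the degrees of the levels $f[n]$. We detect differentiability by the growth of their Lipschitz constants. Rademacher's theorem makes a Lipschitz map differentiable almost everywhere. For a free map with involution the exceptional set is empty as soon as these constants are $o(\log n)$.

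The closest earlier result concerns one self-adjoint variable. Johnson and Williams \cite{JW} proved that operator Lipschitz functions on $\RR$ are differentiable everywhere, and such functions are also differentiable at operators in the strong operator topology; see \cite{AP}. That theorem already fails for two commuting self-adjoint variables (Example \ref{ex:normal}). We show that it holds for any number of free ones. We borrow from the one-variable theory the idea of testing a commutator inequality on widely separated scales, which is behind the results of McIntosh, Kato and Davies on the absolute value \cite{McI,Kat,Dav}. In several variables one must also prove that the directional derivatives depend linearly on the direction. The new observation is that they respect all \emph{congruences} $H\mapsto\tau^*H\tau$, although the map itself respects only unitary ones.

Our results are as follows; the terminology is explained in Section \ref{sec:prelim}.
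\begin{enumerate}[\rm(1)]
\item A free map with involution on an open or matrix convex set is differentiable at each point where its Lipschitz constants grow sublogarithmically (Theorem \ref{thm:main}). The same holds for higher derivatives (Corollary \ref{cor:higher}).
\item Under this growth condition, homogeneous maps are linear, retracts have linear tangent cones, and equivalent matrix convex cones are linearly equivalent (Subsection \ref{ssec:rigid}).
\item If the Lipschitz constants are bounded, then the remainder in the first order expansion is small uniformly in the size (Theorem \ref{thm:uniform}). Boundedness is equivalent to the existence of an everywhere differentiable extension to operators (Theorem \ref{thm:operators}).
\item The inverse function theorem in the finitely open topology holds with free sets and a free inverse (Theorem \ref{thm:IFT}), which answers the question in \cite[Subsection 5.2]{KS}. A dimension-free lower bound on the derivative gives global invertibility over every unital $C^*$-algebra (Theorem \ref{thm:global}).
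\item Section \ref{sec:ex} shows that the hypotheses and conclusions are sharp. In particular, the free Jacobian theorem with involution does not pass from matrices to operators, and its hypothesis is undecidable.
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

We collect the definitions used below, together with one standard estimate.

\subsection{Notation}
Let $\F\in\{\RR,\CC\}$ and $\cM(\F)^g=\bigcup_nM_n(\F)^g$. If $\F=\RR$, then $*$ is the transpose and ``unitary'' means orthogonal. The words \emph{linear} and \emph{differentiable} always refer to the real structure. For a tuple $X=(X_1,\dots,X_g)$ we put
\[
\|X\|=\max_j\|X_j\|,\qquad \wh X=(X_1,\dots,X_g,X_1^*,\dots,X_g^*),\qquad X^{\oplus s}=I_s\otimes X,
\]
where $\|X_j\|$ is the operator norm. Algebraic operations on tuples are performed entrywise.

\subsection{Free Sets and Free Maps}
A {\bf free set} is a set $\cD=\bigcup_n\cD[n]\subseteq\cM(\F)^g$ closed under direct sums and unitary conjugation. It is {\bf open} if each level $\cD[n]$ is open. It is {\bf matrix convex} if $V^*XV\in\cD$ for all $X\in\cD$ and all isometries $V$; its levels are then convex. The self-adjoint tuples form a matrix convex set, so self-adjoint variables are included in what follows.

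A {\bf free map with involution} is a sequence $f$ of maps $f[n]:\cD[n]\to M_n(\F)^{g'}$ such that
\[
f(X\oplus Y)=f(X)\oplus f(Y),\qquad f(UXU^*)=Uf(X)U^*
\]
for $X,Y\in\cD$ and unitary $U$. These are the $\OO$-free and $\U$-free maps of \cite{KS}. Allowing all similarities in place of unitary conjugations gives $\GL$-free sets and maps. The definitions also make sense for tuples of operators on separable Hilbert spaces, and we use them in that generality in Subsection \ref{ssec:op}.

\subsection{Lipschitz Constants and Commutators}
For $A\in\cD$ let $L_s(f,A)\in[0,\infty]$ be the local Lipschitz constant of $f$ at $A^{\oplus s}$:
\[
L_s(f,A)=\inf_{\delta>0}\ \sup\Big\{\frac{\|f(X)-f(Y)\|}{\|X-Y\|}\ \Big|\ X\ne Y\text{ in }\cD,\ \|X-A^{\oplus s}\|,\|Y-A^{\oplus s}\|<\delta\Big\},
\]
with $\sup\emptyset=0$. Adding a summand $A$ shows that $L_s(f,A)$ is nondecreasing in $s$. We call $f$ {\bf sublogarithmic at $A$} if
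\begin{equation}\label{eq:sublog}
\liminf_{s\to\infty}\frac{L_s(f,A)}{\log s}=0.
\end{equation}
By monotonicity, all $L_s(f,A)$ are then finite, and \eqref{eq:sublog} also holds along the multiples of any fixed integer. In particular, $f$ is sublogarithmic at every $A^{\oplus m}$. If the levels $f[n]$ have Lipschitz constants $o(\log n)$, then $f$ is sublogarithmic at every point.

We say that $f$ is {\bf dimension-free Lipschitz near $A$} if there are $L,\delta>0$ such that $f$ is $L$-Lipschitz on $\{X\in\cD\mid\|X-A^{\oplus s}\|<\delta\}$ for every $s$.

\begin{lemma}\label{lem:comm}
Let $X,Y\in\cD$, and let $f$ be $\Lambda$-Lipschitz on a neighborhood of $X\oplus Y$ in $\cD$. Then
\[
\|f(X)T-Tf(Y)\|\le\Lambda\,\|\wh XT-T\wh Y\|
\]
for every operator $T$ from the space of $Y$ to the space of $X$.
\end{lemma}

\begin{proof}
Put $Z=X\oplus Y$ and $W=\left(\begin{smallmatrix}0&T\\-T^*&0\end{smallmatrix}\right)$. For real $t$ the operator $e^{tW}$ is unitary, so
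\begin{equation}\label{eq:orbit}
f(e^{-tW}Ze^{tW})=e^{-tW}f(Z)e^{tW}.
\end{equation}
Subtract $f(Z)$, divide by $t$ and let $t\to0$. This gives $\|[f(Z),W]\|\le\Lambda\|[Z,W]\|$. The upper right block of $[f(Z),W]$ is $f(X)T-Tf(Y)$. The only nonzero blocks of $[Z,W]$ are $XT-TY$ and $(X^*T-TY^*)^*$.
\end{proof}

If $\cD$ is open, $X,Y\in\cD[n]$, and $f$ is differentiable at $X\oplus Y$, then differentiating \eqref{eq:orbit} with $T=I_n$ gives the identity of \cite[Lemma 3.5]{KS}:
\begin{equation}\label{eq:did}
\D f(X\oplus Y)\begin{pmatrix}0&X-Y\\X-Y&0\end{pmatrix}
=\begin{pmatrix}0&f(X)-f(Y)\\f(X)-f(Y)&0\end{pmatrix}.
\end{equation}

\section{Differentiability of Free Maps with Involution}\label{sec:main}

This section contains the main theorem. We compare difference quotients at different scales in Subsection \ref{ssec:scales}, deduce differentiability in Subsection \ref{ssec:diff}, and give rigidity results in Subsection \ref{ssec:rigid}.

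Throughout, $\cD$ is open or matrix convex, $f$ is a free map with involution on $\cD$, and $A\in\cD$ acts on a Hilbert space $\cH$. In Lemma \ref{lem:scales} and Proposition \ref{prop:dir} we allow $\cH$ to be any separable Hilbert space; afterwards $\cH=\F^n$. Working componentwise, we assume $g'=1$ in the proofs of these two results.

\subsection{Comparing Two Scales}\label{ssec:scales}
A {\bf scalar matrix} is an operator $\sigma\otimes I_\cH:\cH^r\to\cH^s$ with $\sigma\in\F^{s\times r}$. It intertwines $\wh A^{\oplus r}$ with $\wh A^{\oplus s}$, and $f(A^{\oplus r})$ with $f(A^{\oplus s})$.

Let $\cC[s]$ be the set of tuples $H$ on $\cH^s$ such that $A^{\oplus s}+tH\in\cD$ for all small $t>0$. The family $\cC$ is closed under direct sums, positive multiples, and congruences $H\mapsto\tau^*H\tau$ by scalar matrices $\tau$. This is trivial if $\cD$ is open. If $\cD$ is matrix convex, we may assume that $\tau:\cH^r\to\cH^s$ is a contraction. The column $V$ with entries $\tau$ and $(I-\tau^*\tau)^{1/2}$ is then an isometry, and
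\[
V^*\big((A^{\oplus s}+tH)\oplus A^{\oplus r}\big)V=A^{\oplus r}+t\,\tau^*H\tau .
\]
In particular, each $\cC[s]$ is a convex cone. Whenever $A^{\oplus s}+tH\in\cD$ we write
\[
Q_t(H)=\frac{f(A^{\oplus s}+tH)-f(A^{\oplus s})}{t}.
\]

The point of the next lemma is that the two scalar matrices in \eqref{eq:morph} may be different.

\begin{lemma}\label{lem:scales}
Let $K\in\cC[r]$ and $\xi\in\cH^r$, and let $(t_i)$, $(u_k)$ be sequences of positive numbers tending to $0$. For each $i$ let $H_i$ be a tuple on $\cH^{m_i}$ with $A^{\oplus m_i}+t_iH_i\in\cD$, let $\eta_i\in\cH^{m_i}$, and let $S_i,S_i':\cH^r\to\cH^{m_i}$ be scalar matrices with
\begin{equation}\label{eq:morph}
\wh H_iS_i=S_i'\wh K.
\end{equation}
Suppose that the sequences $(H_i),(\eta_i),(S_i),(S_i')$ are bounded, and that either
\begin{enumerate}[\rm(a)]
\item $m_i=m$ for all $i$, and $f$ is sublogarithmic at $A$; or
\item $f$ is dimension-free Lipschitz near $A$, with constant $L$.
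\end{enumerate}
If the limits
\[
\alpha=\lim_i\,\langle Q_{t_i}(H_i)S_i\xi,\eta_i\rangle,\qquad
\beta=\lim_k\lim_i\,\langle S_i'Q_{u_k}(K)\xi,\eta_i\rangle
\]
exist, then $\alpha=\beta$.
\end{lemma}

\begin{proof}
After discarding finitely many terms, the sequences $Q_{t_i}(H_i)$ and $Q_{u_k}(K)$ are defined and bounded. Fix $N\ge3$ and $\eps>0$. Put $\Lambda_N=L_{N(m+r)}(f,A)+1$ in case (a) and $\Lambda_N=L$ in case (b).

We choose indices $i_1,k_1,i_2,k_2,\dots,i_N,k_N$ in this order, and rename $i_p$ as $p$ and $k_q$ as $q$. If each index is large enough in terms of the earlier ones, then
\begin{gather}
u_q\le\eps t_p\quad(p<q),\qquad t_p\le\eps u_q\quad(p>q),\label{eq:sep}\\
|\langle Q_{t_p}(H_p)S_p\xi,\eta_p\rangle-\alpha|<\eps\quad(\text{all }p),\qquad
|\langle S_p'Q_{u_q}(K)\xi,\eta_p\rangle-\beta|<\eps\quad(p>q).\label{eq:close}
\end{gather}
For the last condition, take $k_q$ so that the inner limit is within $\eps/2$ of $\beta$, and then take the later indices $i_p$ large. Set
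\[
X=\bigoplus_{p=1}^N(A^{\oplus m_p}+t_pH_p),\qquad Y=\bigoplus_{q=1}^N(A^{\oplus r}+u_qK).
\]
Taking all indices large also ensures that $f$ is $\Lambda_N$-Lipschitz near $X\oplus Y$.

Let $h=(h_{pq})$ be the $N\times N$ matrix with $h_{pq}=1/(q-p)$ for $p\neq q$ and $h_{pp}=0$. Hilbert's inequality says that $\|h\|\le\pi$. Define the block matrix $T$ by
\[
T_{pq}=\begin{cases}
h_{pq}\,S_p/t_p&\text{if }p<q,\\
0&\text{if }p=q,\\
-h_{pq}\,S_p'/u_q&\text{if }p>q.
\end{cases}
\]
Below, $O(\eps)$ stands for a term bounded by $\eps$ times a constant that may depend on $N$, but not on $\eps$ or on the chosen indices.

Since $T_{pq}$ is a scalar matrix, the terms containing $A$ cancel in $\wh XT-T\wh Y$. Its $(p,q)$ block is therefore
\[
h_{pq}\Big(\wh H_pS_p-\frac{u_q}{t_p}S_p\wh K\Big)\quad(p<q),\qquad
h_{pq}\Big(S_p'\wh K-\frac{t_p}{u_q}\wh H_pS_p'\Big)\quad(p>q).
\]
By \eqref{eq:morph} and \eqref{eq:sep}, both expressions equal $h_{pq}M_p+O(\eps)$, where $M_p=\wh H_pS_p$. The block matrix $(h_{pq}M_p)$ is the product of $\bigoplus_pM_p$ and $h\otimes I$. With $M=\sup_i\|\wh H_iS_i\|$, Lemma \ref{lem:comm} gives
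\begin{equation}\label{eq:upper}
\|f(X)T-Tf(Y)\|\le\pi M\Lambda_N+O(\eps).
\end{equation}

In the same way the terms containing $f(A)$ cancel in $R=f(X)T-Tf(Y)$. Thus $R_{pp}=0$ and
\[
R_{pq}=h_{pq}\,Q_{t_p}(H_p)S_p+O(\eps)\quad(p<q),\qquad
R_{pq}=h_{pq}\,S_p'Q_{u_q}(K)+O(\eps)\quad(p>q).
\]
Let $\tilde\xi=(\xi,\dots,\xi)$ and $\tilde\eta=(\eta_1,\dots,\eta_N)$. By \eqref{eq:close} and the antisymmetry of $h$,
\[
\langle R\tilde\xi,\tilde\eta\rangle=(\alpha-\beta)\sum_{p<q}\frac1{q-p}+O(\eps).
\]
The sum equals $N(\frac12+\dots+\frac1N)$, which is at least $N(\log N-1)$. Moreover, $\|\tilde\xi\|\,\|\tilde\eta\|\le N\|\xi\|\sup_i\|\eta_i\|$. We compare with \eqref{eq:upper} and let $\eps\to0$ to get
\[
|\alpha-\beta|\,(\log N-1)\le\pi M\,\|\xi\|\,\sup_i\|\eta_i\|\;\Lambda_N .
\]
In both cases $\liminf_N\Lambda_N/\log N=0$, so $\alpha=\beta$.
\end{proof}

\subsection{The Free Rademacher Theorem}\label{ssec:diff}
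We first show that directional derivatives exist and respect congruences.

\begin{proposition}\label{prop:dir}
Let $f$ be sublogarithmic at $A$. For every $H\in\cC[s]$ the limit
\[
D(H)=\lim_{t\downarrow0}Q_t(H)
\]
exists in the strong operator topology. For $H,K\in\cC$ and scalar matrices $S,S',\tau$ of suitable sizes we have:
\begin{enumerate}[\rm(1)]
\item if $\wh HS=S'\wh K$, then $D(H)S=S'D(K)$;
\item $\|D(H)-D(K)\|\le L_s(f,A)\,\|H-K\|$ for $H,K\in\cC[s]$;
\item $D(\tau^*K\tau)=\tau^*D(K)\tau$;
\item $D$ is additive and positively homogeneous on each $\cC[s]$.
\end{enumerate}
\end{proposition}

\begin{proof}
The quotients $Q_t(H)$ are bounded for small $t$. As $\cH$ is separable, every sequence $t_i\downarrow0$ has a subsequence along which they converge in the weak operator topology. Suppose that $\wh HS=S'\wh K$, and that $Q_{t_i}(H)\to D'$ and $Q_{u_k}(K)\to D''$ weakly. Lemma \ref{lem:scales}, applied with data independent of $i$, gives $D'S=S'D''$. The case $K=H$, $S=S'=I$ shows that $Q_t(H)$ has only one weak limit point. So it converges weakly to an operator $D(H)$, and (1) holds.

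Suppose the convergence is not strong. Then there are $\xi$, $\eps>0$, $t_i\downarrow0$ and unit vectors $\eta_i$ with
\begin{equation}\label{eq:notstrong}
\big|\big\langle\big(Q_{t_i}(H)-D(H)\big)\xi,\eta_i\big\rangle\big|\ge\eps.
\end{equation}
Passing to a subsequence, we may assume that $\eta_i\to\eta$ weakly and that $\langle Q_{t_i}(H)\xi,\eta_i\rangle$ converges to some $\alpha$. Lemma \ref{lem:scales} with $H_i=K=H$ and $S_i=S_i'=I$ gives
\[
\alpha=\lim_k\,\langle Q_{u_k}(H)\xi,\eta\rangle=\langle D(H)\xi,\eta\rangle=\lim_i\,\langle D(H)\xi,\eta_i\rangle .
\]
This contradicts \eqref{eq:notstrong}.

Item (2) follows from the definition of $L_s(f,A)$ and the weak lower semicontinuity of the norm. It is also clear that $D$ is positively homogeneous, that $D(0)=0$, and that $D$ respects direct sums.

If $\tau$ is invertible, then $H=\tau^*K\tau$ satisfies $\wh H\tau^{-1}=\tau^*\wh K$, so (3) follows from (1). By (2) and the density of invertible matrices, (3) holds for every square $\tau$. Padding with zeros gives the rectangular case. Finally, (3) for the direction $H\oplus K$ and the column $\tau=\binom II$ reads $D(H+K)=D(H)+D(K)$.
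\end{proof}

\begin{theorem}[Free Rademacher theorem]\label{thm:main}
Let $\cD\subseteq\cM(\F)^g$ be an open or matrix convex free set, let $f$ be a free map with involution on $\cD$, and let $A\in\cD[n]$. If $f$ is sublogarithmic at $A$, then there is a linear map $\D f(A)$ such that
\[
f(X)=f(A)+\D f(A)(X-A)+o(\|X-A\|)\qquad\text{as }X\to A\text{ in }\cD[n].
\]
In particular, if the levels $f[n]$ have Lipschitz constants $o(\log n)$, then $f$ is differentiable at every point of $\cD$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:dir}(4), the map $D$ extends from the convex cone $\cC[1]$ to a linear map $\D f(A)$ on $M_n(\F)^g$. Let $X_i=A+t_iH_i\in\cD[n]$ with $t_i\downarrow0$ and $\|H_i\|=1$. Then $H_i\in\cC[1]$, and we must show that $Q_{t_i}(H_i)-D(H_i)\to0$.

By compactness we may assume that $(H_i)$ converges. Given $\eps>0$, there is then $K\in\cC[1]$ with $\|H_i-K\|<\eps$ for all large $i$. Put $\Lambda=L_1(f,A)+1$. For large $i$ we have $A+t_iK\in\cD$ and
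\[
\|Q_{t_i}(H_i)-D(H_i)\|\le\Lambda\eps+\|Q_{t_i}(K)-D(K)\|+\Lambda\eps .
\]
The middle term tends to $0$ by Proposition \ref{prop:dir}, since $\cH$ is finite-dimensional.
\end{proof}

The theorem applies equally to each $A^{\oplus s}$, and $\D f(A^{\oplus s})$ agrees with $D$ on $\cC[s]$. It also passes to higher derivatives.

\begin{corollary}\label{cor:higher}
Let $\cD$ be open and let every level of $f$ be of class $C^k$. Let $\lambda_s$ be the sum of $\|\D^kf(A^{\oplus s})\|$ and the local Lipschitz constant of $\D^kf$ at $A^{\oplus s}$. If $\liminf_s\lambda_s/\log s=0$, then $f$ is $k+1$ times differentiable at $A$.
\end{corollary}

\begin{proof}
The map $F(X,H_1,\dots,H_k)=\D^kf(X)(H_1,\dots,H_k)$ is a free map with involution on an open free set in $g(k+1)$ variables. At a point $B=(A,H_1,\dots,H_k)$ we have $L_s(F,B)\le C\lambda_s$ with $C$ independent of $s$. By Theorem \ref{thm:main}, $X\mapsto\D^kf(X)(H_1,\dots,H_k)$ is differentiable at $A$ for all $H_1,\dots,H_k$.
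\end{proof}

\subsection{Linear Rigidity}\label{ssec:rigid}
Since the derivative exists at every prescribed point, it can be taken at the vertex of a cone or at a singular point of a variety. The first consequence extends the logarithmic lower bound for the absolute value \cite{Dav} to all nonlinear homogeneous free maps, such as the geometric mean of two positive matrices.

\begin{corollary}\label{cor:hom}
Let $f$ be a free map with involution on a matrix convex cone containing $0$, and suppose that $f(tX)=tf(X)$ for $t>0$. Then either $f$ is additive, or there is $c>0$ such that the Lipschitz constant of $f[n]$ is at least $c\log n$ for all large $n$.
\end{corollary}

\begin{proof}
If there is no such $c$, then $f$ is sublogarithmic at $0$. For $A=0$ homogeneity gives $f=D$, and Proposition \ref{prop:dir}(4) applies.
\end{proof}

\begin{corollary}\label{cor:retract}
Let $f$ be a free map with involution that retracts an open free set onto a subset $\cV$. If $f$ is sublogarithmic at $A\in\cV[n]$, then the tangent cone of $\cV[n]$ at $A$ is a linear space.
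\end{corollary}

\begin{proof}
The tangent cone consists of the limits of sequences $(X_i-A)/t_i$ with $X_i\in\cV[n]$ and $t_i\downarrow0$. These limits are fixed by $\D f(A)$, because $f(X_i)=X_i$. Conversely, each $\D f(A)(H)$ is such a limit, with $X_i=f(A+t_iH)$. So the tangent cone is the range of $\D f(A)$.
\end{proof}

For instance, free retractions onto the contractions or onto the normal matrices have Lipschitz constants of order at least $\log n$.

Call a matrix convex cone $\cK$ of self-adjoint $g$-tuples {\bf proper} if its levels are closed and $\cK[1]\subseteq\RR^g$ has interior points and contains no line. Over $\CC$ these are the positive cones of $g$-dimensional operator systems. At a fixed level, any two such cones in $g$ variables are bi-Lipschitz homeomorphic. Free maps behave very differently.

\begin{theorem}\label{thm:cones}
Let $f:\cK\to\cK'$ be a bijective free map with involution between proper matrix convex cones in $g$ and $g'$ variables. Suppose that $f$ is sublogarithmic at $0$ and $f^{-1}$ is sublogarithmic at $f(0)$. Then $g=g'$, and there is $c\in\GL_g(\RR)$ with
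\[
\cK'=\Big\{\Big(\sum_jc_{1j}X_j,\dots,\sum_jc_{gj}X_j\Big)\ \Big|\ X\in\cK\Big\}.
\]
\end{theorem}

\begin{proof}
The inverse of $f$ is again a free map with involution. Let $\cC'[s]$ be the closure of the cone of directions of $\cK'$ at $f(0)^{\oplus s}$. By Theorem \ref{thm:main} and the chain rule, the derivatives of $f$ and $f^{-1}$ are mutually inverse linear bijections between $\cK[s]$ and $\cC'[s]$. Hence $\cC'[1]$ contains no line. As $\pm f(0)\in\cC'[1]$, we get $f(0)=0$ and $\cC'[s]=\cK'[s]$.

Let $c:\RR^g\to\RR^{g'}$ be the derivative at level one. It is invertible, because both cones have interior points. For $v\in\cK[1]$ and a row $\tau\in\F^{1\times s}$, Proposition \ref{prop:dir}(3) gives $D(\tau^*\tau\otimes v)=\tau^*\tau\otimes cv$. The tuples $\tau^*\tau\otimes v$ span all self-adjoint tuples of size $s$. So $D=\mathrm{id}\otimes c$ on $\cK[s]$.
\end{proof}

\section{Dimension-Free Lipschitz Maps}\label{sec:dimfree}

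We now assume that the Lipschitz constants are bounded. Subsection \ref{ssec:unif} gives a remainder estimate independent of the size, and Subsection \ref{ssec:op} characterizes these maps by differentiability.

\subsection{Uniformly Open Topology}\label{ssec:unif}
The following theorem says that $f$ is Fr\'echet differentiable in the uniformly open topology of \cite{KV,KS}.

\begin{theorem}\label{thm:uniform}
Let $f$ be a free map with involution on an open free set $\cD$. Suppose that $f$ is dimension-free Lipschitz near $A\in\cD[n]$. Then for every $\eps>0$ there is $\delta>0$ such that
\[
\big\|f(A^{\oplus m}+H)-f(A^{\oplus m})-\D f(A^{\oplus m})(H)\big\|\le\eps\|H\|
\]
for all $m$ and all $H\in M_{mn}(\F)^g$ with $\|H\|<\delta$ and $A^{\oplus m}+H\in\cD$.
\end{theorem}

\begin{proof}
We may assume $g'=1$. If the assertion fails, there are $\eps>0$, $t_i\downarrow0$, tuples $H_i$ of norm $1$ on $\F^{m_i}\otimes\F^n$, and unit vectors $\xi_i,\eta_i$ with
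\begin{equation}\label{eq:notunif}
\big|\big\langle\big(Q_{t_i}(H_i)-D(H_i)\big)\xi_i,\eta_i\big\rangle\big|\ge\eps .
\end{equation}
We relate all the $H_i$ to a single direction $K$ as in \eqref{eq:morph}.

Let $B_1,\dots,B_d$, with $d=gn^2$, be the standard basis of $M_n(\F)^g$ over $\F$. Write
\[
H_i=\sum_{\ell=1}^dh_{i\ell}\otimes B_\ell,\qquad \xi_i=\sum_{a=1}^n\sigma_ie_a\otimes e_a,
\]
where $h_{i\ell}\in M_{m_i}(\F)$ and $\sigma_i:\F^n\to\F^{m_i}$ are contractions. Put $r=(2d+1)n$, and split $\F^r$ into copies of $\F^n$ numbered $0,\dots,2d$. In terms of the corresponding block matrix units $E_{\ell\ell'}$, define
\[
k_\ell=E_{\ell,0}+E_{0,d+\ell},\qquad K=\sum_{\ell=1}^dk_\ell\otimes B_\ell .
\]
Consider the block rows
\[
\rho_i=(\sigma_i,0,\dots,0),\qquad
\rho_i'=(0,\ h_{i1}\sigma_i,\dots,h_{id}\sigma_i,\ h_{i1}^*\sigma_i,\dots,h_{id}^*\sigma_i).
\]
Then $h_{i\ell}\rho_i=\rho_i'k_\ell$ and $h_{i\ell}^*\rho_i=\rho_i'k_\ell^*$. So the bounded sequences $S_i=\rho_i\otimes I_n$ and $S_i'=\rho_i'\otimes I_n$ satisfy \eqref{eq:morph}. Moreover, $\xi_i=S_i\xi$ for the fixed vector $\xi=\sum_ae_a\otimes e_a$, with the first factor in the copy numbered $0$.

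The vectors $(S_i')^*\eta_i$ are bounded in the finite-dimensional space $\F^r\otimes\F^n$. Passing to a subsequence, we may assume that they converge to some $\zeta$, and that $\langle Q_{t_i}(H_i)\xi_i,\eta_i\rangle$ converges to some $\alpha$. Case (b) of Lemma \ref{lem:scales} and Proposition \ref{prop:dir}(1) give
\[
\alpha=\langle D(K)\xi,\zeta\rangle=\lim_i\,\langle S_i'D(K)\xi,\eta_i\rangle=\lim_i\,\langle D(H_i)\xi_i,\eta_i\rangle .
\]
This contradicts \eqref{eq:notunif}.
\end{proof}

\subsection{Operator Tuples}\label{ssec:op}
In this subsection $\F=\CC$. Real maps are covered as follows. A complex tuple, viewed as a real tuple of twice the size, commutes with the orthogonal matrix of multiplication by $i$. Its image under an $\OO$-free map does so too. Thus an $\OO$-free map on a ball extends to a $\U$-free map, and a dimension-free Lipschitz bound is preserved.

We use two theorems about a unital separable $C^*$-algebra $\cA$ of operators on a separable Hilbert space.
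\begin{enumerate}[$\bullet$]
\item (Hadwin \cite{Had}) An operator $F$ belongs to $\cA$ if $\|[F,T_k]\|\to0$ for every bounded sequence $(T_k)$ with $\|[a,T_k]\|\to0$ for all $a\in\cA$.
\item (Voiculescu \cite{Voi}) Suppose that $\cA$ contains no nonzero compact operator, and let $\pi$ be a unital representation of $\cA$ on a separable space. Then there are unitaries $U_k$ with $\|U_kaU_k^*-a\oplus\pi(a)\|\to0$ for all $a\in\cA$.
\end{enumerate}
The next lemma is a direct application of them.

\begin{lemma}\label{lem:ext}
Let $f$ be a free map with involution that is $L$-Lipschitz on each level of the ball $\{X\in\cM(\CC)^g\mid\|X\|\le r\}$. Then $f$ is a uniform limit on this ball of polynomials $p_k$ in $x,x^*$. For every operator tuple $Y$ with $\|Y\|\le r$, the norm limit $f(Y)=\lim_kp_k(Y)$ exists and does not depend on the choice of $(p_k)$. The extended map is free with involution and $L$-Lipschitz.
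\end{lemma}

\begin{proof}
We may assume $g'=1$. Choose a sequence $(X^{(i)})$ that is dense in each level of the ball and repeats each of its terms infinitely often. Put $X=\bigoplus_iX^{(i)}$ and $F=\bigoplus_if(X^{(i)})$, and let $\cA$ be the unital $C^*$-algebra generated by $X$. The operator $F$ is bounded, since $\|f(X^{(i)})\|\le\|f(0)\|+Lr$. Lemma \ref{lem:comm}, applied to compressions to finitely many summands, shows that
\begin{equation}\label{eq:univ}
\|[F,T]\|\le L\,\|[\wh X,T]\|\qquad\text{for every bounded operator }T.
\end{equation}
By Hadwin's theorem, $F\in\cA$. Hence $p_k(X)\to F$ for some polynomials $p_k$, and by density $p_k\to f$ uniformly on the ball.

Let $Y$ be an operator tuple on a separable space with $\|Y\|\le r$. It is a strong-$*$ limit of its finite-dimensional compressions, so
\begin{equation}\label{eq:rfd}
\|p(Y)\|\le\|p(X)\|\qquad\text{for every polynomial $p$ in $x,x^*$.}
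\end{equation}
Thus there is a unital representation $\pi$ of $\cA$ with $\pi(X)=Y$, and $p_k(Y)\to\pi(F)$. This defines $f(Y)$, and the extension is clearly free with involution.

By Voiculescu's theorem, \eqref{eq:univ} remains true for $F\oplus f(Y)$ and $X\oplus Y$, and hence for $f(Y)$ and $Y$. Taking $Y=Y'\oplus Y''$ and $T=\left(\begin{smallmatrix}0&I\\0&0\end{smallmatrix}\right)$ gives $\|f(Y')-f(Y'')\|\le L\|Y'-Y''\|$.
\end{proof}

Let $\BB$ be the open unit ball of $\cM(\CC)^g$. Let $\BB_{\rm op}$ consist of all $g$-tuples of norm less than $1$ on separable complex Hilbert spaces.

\begin{theorem}\label{thm:operators}
For a free map with involution $f$ on $\BB$ the following are equivalent:
\begin{enumerate}[\rm(i)]
\item for every $r<1$, the levels $f[n]$ have a common Lipschitz constant on the ball of radius $r$;
\item $f$ extends to a free map with involution on $\BB_{\rm op}$ such that, for every $A\in\BB_{\rm op}$ and every direction $H$, the limit
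\begin{equation}\label{eq:gateaux}
\lim_{t\to0}\frac{f(A+tH)-f(A)}{t}
\end{equation}
exists in the strong operator topology and is a bounded linear function of $H$;
\item $f$ extends to a free map with involution on $\BB_{\rm op}$ for which all the limits \eqref{eq:gateaux} exist in the weak operator topology.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i). The extensions given by Lemma \ref{lem:ext} for different $r$ are compatible. They define a map on $\BB_{\rm op}$ that is dimension-free Lipschitz near each point. By Proposition \ref{prop:dir}, the one-sided strong limit $D(H)$ exists for every $H$, and $D$ is bounded, additive and positively homogeneous. Hence $D$ is linear. In particular $D(-H)=-D(H)$, so the limit is two-sided. This proves (ii), which trivially implies (iii).

Assume (iii), fix $r<1$, and denote the limit \eqref{eq:gateaux} by $f'(A;H)$. We claim that $\|f'(A;H)\|$ is bounded over all matrix tuples with $\|A\|\le r$ and $\|H\|\le1$. Let $(A_i,H_i)$ be any sequence of such pairs. Since $f$ respects direct sums, $f'(A_i;H_i)$ is the compression to the $i$th summand of the bounded operator $f'(\bigoplus_iA_i;\bigoplus_iH_i)$. This proves the claim. Now (i) follows from the mean value theorem, applied to the functions $t\mapsto\operatorname{Re}\langle f(A+tH)\xi,\eta\rangle$.
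\end{proof}

\section{Inverse Function Theorems}\label{sec:inv}

We prove a local and a global inversion theorem. For involution-free maps see \cite{Pas,AM,AK}. Both proofs obtain injectivity from \eqref{eq:did}, as in \cite{Pas,KS}.

\subsection{Finitely Open Topology}
The local inverse constructed in \cite[Proposition 5.5]{KS} is not known to respect direct sums, and it is asked there whether the neighborhoods can be chosen to be free sets. The answer is affirmative. The proof does not use the previous two sections.

\begin{theorem}\label{thm:IFT}
Let $G\in\{\GL,\OO,\U\}$, let $\cU$ be an open $G$-free set with $0\in\cU[1]$, and let $f:\cU\to\cM(\F)^g$ be a $G$-free map whose levels are of class $C^k$, $k\ge1$. Suppose that $\D f(0)$ is invertible at every level. Then there are open $G$-free sets $\cW\subseteq\cU$ and $\cV$, with $0\in\cW[1]$, such that $f:\cW\to\cV$ is bijective and its inverse is a $G$-free map of class $C^k$.
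\end{theorem}

\begin{proof}
Let $X=X^{(1)}\oplus\dots\oplus X^{(m)}$ with all $X^{(a)}\in\cU$. Conjugation by a block diagonal matrix with blocks $\pm I$ fixes $X$, and so commutes with $\D f(X)$. Hence $\D f(X)$ preserves the space of block diagonal tuples. For $a<b$ it also preserves the space of tuples supported in the blocks $(a,b)$ and $(b,a)$. Since $f$ respects direct sums, $\D f(X)$ acts on the first space as $\bigoplus_a\D f(X^{(a)})$, and on the second as $\D f(X^{(a)}\oplus X^{(b)})$ does.

Call a subset of $\cU$ \emph{admissible} if $\D f(X\oplus Y)$ is invertible for all $X,Y$ in it. By the preceding paragraph, $\D f$ is invertible at each point of an admissible set, and the set stays admissible when direct sums of its elements are added. The same is true of $G$-conjugates.

We construct compact sets $K_n\subseteq\cU[n]$ such that each union $K_1\cup\dots\cup K_n$ is admissible. Given $K_1,\dots,K_{n-1}$, put $P_n=\bigcup_{0<m<n}K_m\oplus K_{n-m}$ if $n>1$, and $P_1=\{0\}$. Then $P_n$ is compact, and $K_1\cup\dots\cup K_{n-1}\cup P_n$ is admissible. The derivative is continuous on the levels up to $2n$. By compactness, this union therefore remains admissible when $P_n$ is replaced by a small compact neighborhood $K_n$ of $P_n$.

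Let $\cW[n]$ be the union of the $G$-conjugates of the interior of $K_n$. Then $\cW$ is an open admissible $G$-free set containing $0$. If $X,Y\in\cW[n]$ and $f(X)=f(Y)$, then \eqref{eq:did} and the invertibility of $\D f(X\oplus Y)$ give $X=Y$. By the classical inverse function theorem, $f$ is a $C^k$-diffeomorphism of each $\cW[n]$ onto an open set $\cV[n]$. Since $f$ and $\cW$ are $G$-free, so are $\cV$ and $f^{-1}$.
\end{proof}

\subsection{Global Inversion over $C^*$-Algebras}
Let $f:\cM(\CC)^g\to\cM(\CC)^g$ be a free map with involution whose levels have a common Lipschitz constant on each ball, for instance a polynomial map in $x,x^*$. By Theorem \ref{thm:main}, $f$ is differentiable everywhere. By Lemma \ref{lem:ext}, it acts on $\cA^g$ for every unital $C^*$-algebra $\cA$; here one represents the separable subalgebra generated by the arguments on a separable space. The following analog of Hadamard's theorem assumes no continuity of the derivative.

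\begin{theorem}\label{thm:global}
For $f$ as above and $c>0$ the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $\|\D f(X)(H)\|\ge c\|H\|$ for all $n$ and all $X,H\in M_n(\CC)^g$;
\item for every unital $C^*$-algebra $\cA$, the map $f:\cA^g\to\cA^g$ is bijective and its inverse is $c^{-1}$-Lipschitz.
\end{enumerate}
In this case $f^{-1}$ is a free map with involution, and it is differentiable at every operator tuple in the sense of Theorem {\rm\ref{thm:operators}(ii)}.
\end{theorem}

\begin{proof}
Taking $\cA=M_n(\CC)$ shows that (ii) implies (i). Assume (i). By \eqref{eq:did},
\[
\|f(X)-f(Y)\|\ge c\|X-Y\|\qquad\text{for all }X,Y\in M_n(\CC)^g.
\]
So $f[n]$ is injective with closed range. The range is open by invariance of domain, hence $f[n]$ is bijective. The inverses form a $c^{-1}$-Lipschitz free map with involution $h$. By Lemma \ref{lem:ext}, $h$ acts on each $\cA^g$ with the same Lipschitz constant.

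Fix $r$, and choose $R$ so that $\|h\|<R-1$ on the ball of radius $r$. Take polynomial maps $q_l\to h$ uniformly on that ball, and $p_k\to f$ uniformly on the ball of radius $R$. By \eqref{eq:rfd}, for $a\in\cA^g$ with $\|a\|\le r$ we have
\[
\|p_k(q_l(a))-a\|\le\sup\big\{\|p_k(q_l(X))-X\|\ \big|\ X\in\cM(\CC)^g,\ \|X\|\le r\big\}.
\]
Letting $l\to\infty$ and then $k\to\infty$ gives $f(h(a))=a$. In the same way $h(f(a))=a$. The last assertion is Theorem \ref{thm:operators}, applied to $h$ on balls of arbitrary radius.
\end{proof}

\section{Examples}\label{sec:ex}

We close with examples showing that:
\begin{enumerate}[$\bullet$]
\item the growth rate in Theorem \ref{thm:main} is optimal (Example \ref{ex:log});
\item the theorem fails for commuting variables (Example \ref{ex:normal});
\item the derivative need not be continuous, and \eqref{eq:gateaux} need not converge in norm (Example \ref{ex:notC1});
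\item the lower bound in Theorem \ref{thm:global} cannot be weakened to nonsingularity, even for polynomials (Example \ref{ex:jac}).
\end{enumerate}

\begin{example}\label{ex:log}
Let $\varphi:\RR\to\RR$ be any Lipschitz function, and put $f(x)=\varphi\big(\frac{x+x^*}2\big)$. By \cite{CMPS}, $f[n]$ is Lipschitz in the Schatten $p$-norm, $p\ge2$, with a constant $O(p)$ independent of $n$. Since $\|T\|\le\|T\|_p\le n^{1/p}\|T\|$, the choice $p=2+\log n$ gives Lipschitz constants $O(\log n)$ in the operator norm. But $f[1]$ is differentiable only where $\varphi$ is. So $o(\log n)$ cannot be replaced by $O(\log n)$. Nor can the operator norm be replaced by a Schatten $p$-norm with $1<p<\infty$, for which the constants are bounded \cite{PS}.

The map $(xx^*)^{1/2}$ from \cite[Example 6.1]{KS} is a corner of the absolute value of $\left(\begin{smallmatrix}0&x\\x^*&0\end{smallmatrix}\right)$. Together with Corollary \ref{cor:hom}, this shows that its Lipschitz constants have order exactly $\log n$. It lies on the threshold.
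\end{example}

\begin{example}\label{ex:normal}
The following function is familiar from the theory of normal operators \cite{AP}. Let $u(z)=z/\bar z$ for $z\ne0$, let $u(0)=1$, and put $\varphi(z)=z\,u(z)$. For normal matrices $X,Y$, the spectral theorem gives
\[
\varphi(X)-\varphi(Y)=u(X)(X-Y)+(X-Y)u(Y)-u(X)(X-Y)^*u(Y).
\]
So $\varphi$ is a $3$-Lipschitz free map with involution on the normal matrices, that is, on pairs of commuting self-adjoint matrices. It is not differentiable at $0$. By Theorem \ref{thm:main}, no free extension of $\varphi$ to an open free set is sublogarithmic at $0$. The proof of that theorem does not apply to normal matrices because they are not closed under congruence.
\end{example}

\begin{example}\label{ex:notC1}
The function $\varphi(t)=t^2\sin(1/t)$ is operator Lipschitz on $\RR$; see \cite{KiS,AP}. Thus $f(x)=\varphi\big(\frac{x+x^*}2\big)$ has bounded Lipschitz constants, while $f[1]$ is not of class $C^1$. Let $A$ be a diagonal operator whose eigenvalues are dense in $[-\frac12,\frac12]$, and let $H=I$. If \eqref{eq:gateaux} converged in norm, then the difference quotients of $\varphi$ would converge uniformly on that interval, and $\varphi'$ would be continuous there. So the strong topology in Theorem \ref{thm:operators} cannot be replaced by the norm topology.
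\end{example}

\begin{example}\label{ex:jac}
Given polynomials $r_1,\dots,r_m$ in $x,x^*$ and a new variable $y$, put
\[
T_x(y)=\sum_j\big([x_j^*,[x_j,y]]+[x_j,[x_j^*,y]]\big)+\sum_lr_l^*r_l\,y,\qquad f(x,y)=(x,T_x(y)).
\]
For matrices, in the Hilbert--Schmidt inner product,
\[
\langle T_X(Y),Y\rangle=\sum_j\big(\|[X_j,Y]\|_2^2+\|[X_j^*,Y]\|_2^2\big)+\sum_l\|r_l(X)Y\|_2^2 .
\]
If $T_X(Y)=0$ and $Y\ne0$, then the range of $Y$ reduces $X$, and all $r_l(X)$ vanish on it. Conversely, if all $r_l(X)=0$, then $T_X(I)=0$. Hence the following are equivalent:
\begin{enumerate}[\rm(i)]
\item the system $r_1=\dots=r_m=0$ has no solution in matrices;
\item $\D f$ is nonsingular at every matrix point;
\item every level of $f$ is injective;
\item every level of $f$ is a diffeomorphism onto $M_n(\F)^{g+1}$.
\end{enumerate}
Now take the system $x_1^*x_1=x_2^*x_2=1$, $x_1^*x_2=0$. It has no matrix solution, so (ii)--(iv) hold. It does have an operator solution $X$, and then $f(X,I)=f(X,0)$. Thus the free Jacobian theorem \cite[Proposition 5.6]{KS} gives no injectivity on operators.
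\end{example}

Without an involution, an injective free polynomial map of $\cM(\CC)^g$ has a polynomial inverse, and injectivity can be tested by an algorithm \cite{Aug}. Example \ref{ex:jac} shows that the first statement has no analog with involution. The second has none either.

\begin{corollary}
There is no algorithm that decides whether a polynomial map in $x,x^*$ with integer coefficients is injective on $\cM(\F)^g$, where $g$ is part of the input. The same is true for nonsingularity of its derivative.
\end{corollary}

\begin{proof}
Consider a finitely presented group with generators $u_j$. Form the system consisting of its relations (with $u_j^*$ in place of $u_j^{-1}$), the equations $u_j^*u_j=1$, and the equation $\sum_jz_j(u_j-1)=1$ in new variables $z_j$. This system has a matrix solution if and only if the group has a nonzero finite-dimensional unitary representation with no nonzero fixed vector. Finitely generated linear groups are residually finite, so this happens if and only if the group has a nontrivial finite quotient. That property is undecidable by \cite{BW}. Now apply Example \ref{ex:jac}.
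\end{proof}

\begin{thebibliography}{CMPS}

\bibitem[AK]{AK} G. Abduvalieva, D. S. Kaliuzhnyi-Verbovetskyi, \emph{Implicit/inverse function theorems for free noncommutative functions}, J. Funct. Anal. 269 (2015), 2813--2844.

\bibitem[AM]{AM} J. Agler, J. E. McCarthy, \emph{The implicit function theorem and free algebraic sets}, Trans. Amer. Math. Soc. 368 (2016), 3157--3175.

\bibitem[AP]{AP} A. B. Aleksandrov, V. V. Peller, \emph{Operator Lipschitz functions}, Russian Math. Surveys 71 (2016), 605--702.

\bibitem[Aug]{Aug} M. L. Augat, \emph{The free Grothendieck theorem}, Proc. London Math. Soc. 118 (2019); arXiv:1712.03929.

\bibitem[BW]{BW} M. R. Bridson, H. Wilton, \emph{The triviality problem for profinite completions}, Invent. Math. 202 (2015), 839--874.

\bibitem[CMPS]{CMPS} M. Caspers, S. Montgomery-Smith, D. Potapov, F. Sukochev, \emph{The best constants for operator Lipschitz functions on Schatten classes}, J. Funct. Anal. 267 (2014), 3557--3579.

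\bibitem[Dav]{Dav} E. B. Davies, \emph{Lipschitz continuity of functions of operators in the Schatten classes}, J. London Math. Soc. 37 (1988), 148--157.

\bibitem[Had]{Had} D. W. Hadwin, \emph{An asymptotic double commutant theorem for $C^*$-algebras}, Trans. Amer. Math. Soc. 244 (1978), 273--297.

\bibitem[JLS]{JLS} D. Jekel, W. Li, D. Shlyakhtenko, \emph{Tracial smooth functions of non-commuting variables and the free Wasserstein manifold}, Dissertationes Math. 580 (2022).

\bibitem[JW]{JW} B. E. Johnson, J. P. Williams, \emph{The range of a normal derivation}, Pacific J. Math. 58 (1975), 105--122.

\bibitem[KV]{KV} D. S. Kaliuzhnyi-Verbovetskyi, V. Vinnikov, \emph{Foundations of free noncommutative function theory}, Math. Surveys Monogr. 199, Amer. Math. Soc., 2014.

\bibitem[Kat]{Kat} T. Kato, \emph{Continuity of the map $S\to|S|$ for linear operators}, Proc. Japan Acad. 49 (1973), 157--160.

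\bibitem[KiS]{KiS} E. Kissin, V. S. Shulman, \emph{On a problem of J. P. Williams}, Proc. Amer. Math. Soc. 130 (2002), 3605--3608.

\bibitem[KS]{KS} I. Klep, \v S. \v Spenko, \emph{Free function theory through matrix invariants}, Canad. J. Math. 69 (2017), 408--433. Statement numbers refer to arXiv:1407.7551.

\bibitem[McI]{McI} A. McIntosh, \emph{Counterexample to a question on commutators}, Proc. Amer. Math. Soc. 29 (1971), 337--340.

\bibitem[Nik]{Nik} E. A. Nikitopoulos, \emph{Noncommutative $C^k$ functions and Fr\'echet derivatives of operator functions}, Expo. Math. 41 (2023), 115--163.

\bibitem[Pas]{Pas} J. E. Pascoe, \emph{The inverse function theorem and the Jacobian conjecture for free analysis}, Math. Z. 278 (2014), 987--994.

\bibitem[PT]{PT} J. E. Pascoe, R. Tully-Doyle, \emph{The royal road to automatic noncommutative real analyticity, monotonicity, and convexity}, Adv. Math. 407 (2022), 108548.

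\bibitem[PS]{PS} D. Potapov, F. Sukochev, \emph{Operator-Lipschitz functions in Schatten--von Neumann classes}, Acta Math. 207 (2011), 375--389.

\bibitem[Tay]{Tay} J. L. Taylor, \emph{Functions of several noncommuting variables}, Bull. Amer. Math. Soc. 79 (1973), 1--34.

\bibitem[Voi]{Voi} D. Voiculescu, \emph{A non-commutative Weyl--von Neumann theorem}, Rev. Roumaine Math. Pures Appl. 21 (1976), 97--113.

\end{thebibliography}

\end{document}
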